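\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Assumption}{Assumption}
\renewcommand{\theAssumption}{\Alph{Assumption}}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Be}{\mathrm B}
\newcommand{\rev}{\leftarrow}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\limp}{\stackrel{\PP}{\longrightarrow}}

\title{The arrow of time in rough stochastic Volterra equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether a stochastic Volterra equation with state-dependent noise remains a Volterra equation when time is reversed. For Hurst index $H<\frac12$ it does not. We prove a law of large numbers for the signed cubic variation and deduce that the reversed solution is singular to every Volterra process of the same index, whatever its adapted drift and volatility. This covers the rough Heston model, with or without leverage. The threshold is sharp: for $H\ge\frac12$, scalar elliptic equations have locally equivalent forward and backward laws. We also find the detection boundary $n^{H-1/2}$ for testing the direction of time from $n$ observations.
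\end{abstract}

\section{Introduction}

A basic question about a random evolution is whether a record of it shows which way time runs. For diffusions, the answer is classical. Under mild conditions, a diffusion run backwards is again a diffusion with the same noise coefficient, and only the drift changes \cite{And,Fol,HP}. In the elliptic case a drift of finite energy is a Girsanov perturbation, so finer sampling of a fixed time window cannot settle the direction of time.

The question has practical weight in finance, where volatility data look different forwards and backwards, while many standard models do not \cite{BDB,Zum}. A prominent class of non-Markovian models is given by \emph{stochastic Volterra equations}
\begin{equation}\label{SVE}
X_t=g(t)+\int_0^tK(t-s)b(X_s)\dd s+\int_0^tK(t-s)\sigma(X_s)\dd B_s,\qquad K(t)=\frac{t^{H-1/2}}{\Gamma(H+\frac12)},
\end{equation}
where $B$ is a Brownian motion and $H\in(0,1)$. Diffusions correspond to $H=\frac12$. The \emph{rough} case $H<\frac12$ contains the variance equation of the rough Heston model \cite{ALP,ER}. Interest in reversing Volterra dynamics has recently also come from generative modeling \cite{Gen}.

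\subsection{Objective and related literature}

Our purpose is to decide whether the time reversal of a solution to \eqref{SVE} satisfies an equation of the same type and, if it does not, how much data is needed to see this.

Darses and Saussereau \cite{DS} showed that a drifted fractional Brownian motion with $H>\frac12$ reverses into a drifted fractional Brownian motion. Decreusefond \cite{Dec} studied time reversal for differential equations driven by a Gaussian Volterra process. In these works, the memory kernel acts on the Gaussian noise alone. In \eqref{SVE} it acts on the product $\sigma(X)\dd B$, and we will see that this changes the answer. Solutions to \eqref{SVE} are in general not Markov \cite{FGW}, so the methods for diffusions are not available either.

For the rough Heston model, El Euch, Gatheral, Radoi\v ci\'c and Rosenbaum \cite{EGRR} computed a time asymmetry in the covariances of squared returns and integrated variance. It is proportional to the square of the correlation between price and volatility, and it concerns expectations rather than single paths. As far as we know, it has remained open whether \eqref{SVE} with nonconstant $\sigma$ admits a reverse-time Volterra equation, and whether its forward and backward laws are equivalent or singular.

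Our tool is a high-frequency statistic. Limit theorems for power variations of Gaussian moving averages with stochastic volatility are found in \cite{BCP,Cho}, and for rough volatility in \cite{CHLRS}. Cubic variations of fractional Brownian motion were studied in \cite{Nou}. The idea of detecting irreversibility with third-order statistics goes back to Pomeau \cite{Pom}. In a different setting, \cite{CKM} derived singularity of laws from a lower-order term of a power variation.

\subsection{Results and methodology}

Theorem~\ref{LLN} states that for $H<\frac12$, in the scalar case and with $a=\sigma^2$,
\begin{equation}\label{intro}
\Delta^{1-4H}\sum_{i}(X_{t_i}-X_{t_{i-1}})^3\limp c_H\int a(X_t)a'(X_t)\dd t
\end{equation}
as the mesh $\Delta$ tends to $0$, with an explicit constant $c_H>0$. The left-hand side changes sign under time reversal, and the right-hand side does not. From this we obtain Theorem~\ref{sing}: unless $a(X)$ is constant, the reversed path is singular to all Volterra processes of index $H$. Theorem~\ref{equiv} shows that the obstruction disappears for $H\ge\frac12$. Theorem~\ref{test} shows that the sign of the sum in \eqref{intro} is a rate-optimal test.

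The difficulty in \eqref{intro} is that the summands have size $\Delta^{3H}$, while the signal has size $\Delta^{4H}$. Freezing the volatility over an increment produces an error of exactly the latter size. We instead apply It\^o's formula to each cubed increment, which leaves an expression that is linear in the increment. We then cut the memory of the increment into dyadic pieces and linearize $a$ on each piece at its own lag. Conditioning at a sequence of lags, and exploiting the orthogonality of well-separated summands, are techniques used by Chong \cite[Section~3.2]{Cho} for the stochastic heat equation. Here the resulting series converges precisely when $H<\frac12$.

The converse results rest on the Lamperti transform. After this change of variables, the solution differs from a Gaussian process by an adapted remainder of regularity $2H$. The Cameron--Martin space has regularity $H+\frac12$, which explains the threshold.

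Theorems~\ref{LLN} and \ref{sing} hold in every dimension, need no ellipticity, and apply to any weak solution. Theorems~\ref{equiv} and \ref{test} are proved for scalar elliptic equations only. Section~\ref{overview} outlines the proofs, and the appendices give all details.

\section{Model and main results}

We work on a filtered probability space satisfying the usual conditions and carrying a Brownian motion $B$ of any finite dimension. Fix $T>0$ and $H\in(0,1)$, put $\alpha=H+\frac12$, and let $K$ be as in \eqref{SVE}, with $K(t)=0$ for $t\le0$.

\begin{Assumption}\label{A}
The process $X$ is continuous, adapted and $\R^d$-valued. For every $t\in[0,T]$, almost surely,
\begin{equation}\label{Vol}
X_t=g(t)+\int_0^tK(t-s)b_s\dd s+\int_0^tK(t-s)\sigma_s\dd B_s .
\end{equation}
\begin{enumerate}
\item[A1.] The function $g$ is $\F_0$-measurable, continuous on $[0,T]$ and locally Lipschitz on $(0,T]$.
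\item[A2.] The processes $b$ and $\sigma$ are predictable, with $\int_0^T|b_s|^2\dd s<\infty$ and $\sup_{s\le T}|\sigma_s|<\infty$ almost surely.
\end{enumerate}
\end{Assumption}

We call such an $X$ a \emph{Volterra process of index $H$}, and we write $v=\sigma\sigma^\top$. Every continuous weak solution to \eqref{SVE} with continuous coefficients and with $g$ as in A1 is an example.

Observations are made on an interval $I=[T_0,T_1]$ with $0<T_0<T_1\le T$. The \emph{reversal} of a path $w$ on $I$ is $w^\rev_t=w_{T_0+T_1-t}$. With $\Delta=|I|/n$ and $t_i=T_0+i\Delta$, we define for real-valued $w$
\[
V_2^n(w,I)=\Delta^{1-2H}\sum_{i=1}^n(w_{t_i}-w_{t_{i-1}})^2,\qquad
V_3^n(w,I)=\Delta^{1-4H}\sum_{i=1}^n(w_{t_i}-w_{t_{i-1}})^3 .
\]

\subsection{A limit theorem for the signed cubic variation}

For $H<\frac12$, let $\gamma_H=1/(\Gamma(1+2H)\sin(\pi H))$ and
\begin{equation}\label{cH}
c_H=\frac{3\cos(\pi H)}{2\pi\,\Gamma(1+4H)}\int_0^1\frac{x^{4H}+(1-x)^{4H}-1}{\cos(2\pi H)}\,\frac{\mathrm dx}{(x(1-x))^{H+1/2}} .
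\end{equation}
At $H=\frac14$, the first fraction under the integral is read as its limit $-\frac2\pi(x\log x+(1-x)\log(1-x))$. For other $H$, its numerator and denominator both have the sign of $1-4H$. Hence $c_H>0$.

Given a $C^1$-function $a$ from $\R^d$ to the symmetric $d\times d$ matrices and a vector $\theta\in\R^d$, set
\[
q_\theta(x)=\nabla(\theta^\top a\,\theta)(x)\cdot a(x)\theta .
\]
If $d=1$, then $q_1=aa'$.

\begin{Theorem}[Law of large numbers]\label{LLN}
Let $H<\frac12$, let Assumption~\ref{A} hold, and let $\theta\in\R^d$.
\begin{enumerate}
\item[(1)] We have $V_2^n(\theta\cdot X,I)\limp\gamma_H\int_I\theta^\top v_t\theta\dd t$.
\item[(2)] Let $a$ be as above. In restriction to the event $\{v_t=a(X_t)\text{ for a.e. }t\in I\}$,
\[
V_3^n(\theta\cdot X,I)\limp c_H\int_Iq_\theta(X_t)\dd t .
\]
\end{enumerate}
\end{Theorem}

Part (1) is a variant of a standard result \cite{BCP}, which we need under Assumption~\ref{A}. Part (2) is the new statement. It requires smoothness of $\sigma\sigma^\top$ only, so square-root coefficients are allowed up to the boundary of the state space.

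\begin{Remark}
Let $d=1$ and $v=a(X)$. The trapezoidal sums for $\int_IX^2\dd X$ equal
\[
\tfrac13(X_{T_1}^3-X_{T_0}^3)+\tfrac16\sum_{i=1}^n(X_{t_i}-X_{t_{i-1}})^3 .
\]
By Theorem~\ref{LLN}, they obey the ordinary chain rule if $\frac14<H<\frac12$. They acquire the correction $\frac16c_H\int_Iaa'(X_t)\dd t$ if $H=\frac14$. If $H<\frac14$, they diverge on the event where this integral is nonzero. For fractional Brownian motion, the critical index of the symmetric integral is $\frac16$ instead \cite{CN,GNRV}.
\end{Remark}

\subsection{Time reversal}\label{reversal}

\begin{Theorem}\label{sing}
Let $H<\frac12$, and let $X$ satisfy Assumption~\ref{A} with $v_t=a(X_t)$ on $I$, where $a$ is $C^1$. Define the event
\[
E=\{q_\theta(X_t)\ne0\text{ for some }t\in I\text{ and }\theta\in\R^d\}.
\]
Let $Y$ be any $\R^d$-valued Volterra process of index $H$, on any probability space. Then there is a Borel set $\mathcal A\subseteq C(I,\R^d)$ such that
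\[
\PP(Y|_I\in\mathcal A)=1\qquad\text{and}\qquad\PP(\{X^\rev\in\mathcal A\}\cap E)=0 .
\]
If $d=1$, then $E$ is the event that $t\mapsto a(X_t)$ is not constant on $I$.
\end{Theorem}

So if $\PP(E)>0$, no choice of drift, volatility and filtration represents $X^\rev$ in the form \eqref{Vol}. If $\PP(E)=1$, the choice $Y=X$ shows that the forward and backward laws are mutually singular. For $d\ge2$, we do not claim that the condition defining $E$ is necessary.

The rough Heston model \cite{ALP,ER} consists of a nonnegative variance process $X$ and a positive price $S$ with
\begin{equation}\label{RH}
X_t=x_0+\int_0^tK(t-s)\kappa(\vartheta-X_s)\dd s+\nu\int_0^tK(t-s)\sqrt{X_s}\dd B_s,\qquad \mathrm dS_t=S_t\sqrt{X_t}\dd W_t .
\end{equation}
Here $H<\frac12$, $x_0\ge0$ and $\kappa,\vartheta,\nu>0$, and the Brownian motions $B$ and $W$ have correlation $\rho$.

\begin{Corollary}\label{heston}
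In the model \eqref{RH}, we have $V_3^n(X,I)\limp c_H\nu^4\int_IX_t\dd t$, and the limit is almost surely positive. The laws of $X|_I$ and $X^\rev$ are mutually singular. So are those of $S|_I$ and $S^\rev$, for every $\rho\in[-1,1]$ including $\rho=0$.
\end{Corollary}

We now turn to the converse. Let $Z_t=\int_0^tK(t-s)\dd B_s$, with $B$ one-dimensional.

\begin{Assumption}\label{B}
Assumption~\ref{A} holds with $d=1$, a one-dimensional $B$, and a constant $g\equiv x_0\in\R$. The drift $b$ is bounded. We have $\sigma_t=\sigma(X_t)$ for a Lipschitz function $\sigma$ with $0<\inf\sigma\le\sup\sigma<\infty$.
\end{Assumption}

Under this assumption, the Lamperti transform $F(x)=\int_{x_0}^x\mathrm dy/\sigma(y)$ is a bi-Lipschitz bijection of $\R$.

\begin{Theorem}\label{equiv}
Let Assumption~\ref{B} hold, and suppose that $H\ge\frac12$ or that $\sigma$ is constant. Then $X$ and $F^{-1}(Z)$ have equivalent laws on $C[0,T]$. Moreover, $X|_I$ and $X^\rev$ have equivalent laws.
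\end{Theorem}

\begin{Remark}
Suppose in addition to Assumption~\ref{B} that $\sigma$ is $C^1$ and not constant on any interval. If $H<\frac12$, then $X$ is not constant on $I$ by Theorem~\ref{LLN}(1), so $\PP(E)=1$. Thus the forward and backward laws are singular for $H<\frac12$ and equivalent for $H\ge\frac12$.
\end{Remark}

\subsection{Testing the direction of time}\label{testing}

Suppose that we receive $X_{t_0},\dots,X_{t_n}$ without being told whether the list is in forward or backward order. Let $d=1$, $H<\frac12$ and $v=a(X)$, with $a>0$ and $a'>0$. By Theorem~\ref{LLN}, the sum of the cubed increments is positive with probability tending to one. Its sign is therefore a consistent test, and it uses no knowledge of $H$, $a$ or the drift.

To assess the power of this test, we let the nonlinearity fade. For $\epsilon_n\in(0,1]$ with $\epsilon_n\to0$, let $X^n$ solve
\[
X^n_t=\int_0^tK(t-s)\sigma(\epsilon_nX^n_s)\dd B_s .
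\]
Equivalently, $\epsilon_nX^n$ solves \eqref{SVE} with $g=b=0$ and the small noise coefficient $\epsilon_n\sigma$. Let $P_n$ and $P_n^\rev$ be the laws of $(X^n_{t_0},\dots,X^n_{t_n})$ and $(X^n_{t_n},\dots,X^n_{t_0})$.

\begin{Theorem}\label{test}
Let $H<\frac12$, and let $\sigma$ be as in Assumption~\ref{B}, with a uniformly continuous derivative and $\sigma'(0)>0$.
\begin{enumerate}
\item[(1)] If $\epsilon_nn^{1/2-H}\to\infty$, then $\PP(V_3^n(X^n,I)>0)\to1$. In particular, $\TV(P_n,P_n^\rev)\to1$.
\item[(2)] There are constants $\tau<1$ and $C<\infty$ such that $\TV(P_n,P_n^\rev)\le\tau+C\epsilon_nn^{1/2-H}$ for all $n$. Hence no consistent test exists if $\epsilon_nn^{1/2-H}\to0$.
\end{enumerate}
\end{Theorem}

The constant $\tau$ is the total variation distance between the laws of $Z|_I$ and $Z^\rev$. It accounts for the fact that the process starts from a fixed point.

\section{Overview of proofs}\label{overview}

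We write $\|\cdot\|_p$ for the $L^p(\PP)$-norm. The symbol $\lesssim$ hides constants that may depend on $H$, $T$, $I$, the dimensions and the stated bounds on the coefficients. They never depend on $n$, $\epsilon$ or $\lambda$.

\subsection{Overview of the proof of Theorem~\ref{LLN}}

Here $H<\frac12$ and $|\theta|=1$. After localization, we may assume that for some constant $L$,
\begin{equation}\label{bdd}
|v|\le L,\qquad \int_0^T|b_s|^2\dd s\le L,\qquad g\text{ is $L$-Lipschitz on }I .
\end{equation}
We put $v_s=0$ and $X_s=X_0$ for $s<0$. Let $M=\int_0^\cdot\sigma\dd B$ and $k(x)=K(1-x)-K(-x)$, and define
\[
k_i(s)=K(t_i-s)-K(t_{i-1}-s)=\Delta^{H-1/2}k\Big(\frac{s-t_{i-1}}\Delta\Big),\qquad A^i_s=\int_0^sk_i(u)\,\theta\cdot\mathrm dM_u .
\]

\subsubsection*{Step 1: Reduction to a linear expression}

For a bounded measurable process $\psi$, let
\[
S_n(\psi)=3\Delta^{1-4H}\sum_{i=1}^n\int_0^{t_i}k_i(s)^2A^i_s\,\psi_s\dd s .
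\]

\begin{Lemma}\label{ito}
Under \eqref{bdd}, we have
\begin{align}
\E\Big|V_2^n(\theta\cdot X,I)-\Delta^{1-2H}\sum_{i=1}^n\int_0^{t_i}k_i(s)^2\,\theta^\top v_s\theta\dd s\Big|&\lesssim\Delta^{1/2},\label{ito2}\\
\E\big|V_3^n(\theta\cdot X,I)-S_n(\theta^\top v\theta)\big|&\lesssim\Delta^{1/2-H}.\label{ito3}
\end{align}
If $|\psi|\le2L$ and $\psi=0$ on $I$, then $\E|S_n(\psi)|\lesssim\Delta^{1-H}$.
\end{Lemma}

\subsubsection*{Step 2: Linearization at dyadic lags}

Let $f\in C^1(\R^d)$ and $\epsilon>0$ satisfy
\begin{equation}\label{fcond}
|f|\le L,\qquad|\nabla f|\le\epsilon,\qquad|\nabla f(y)-\nabla f(z)|\le\epsilon\,\omega(|y-z|),
\end{equation}
where $\omega\le2$ is continuous, concave and nondecreasing with $\omega(0)=0$. Define
\[
R_n=3\iint_{y<x<1}k(x)^2K(x-y)k(y)\Big[\Delta\sum_{i=1}^n\nabla f(X_{t_{i-1}+\Delta x})\cdot v_{t_{i-1}+\Delta y}\,\theta\Big]\dd y\dd x .
\]

\begin{Lemma}\label{main}
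Under \eqref{bdd} and \eqref{fcond}, we have
\[
\E|S_n(f(X))-R_n|\lesssim\Delta^{1/2-H}+\epsilon\,\delta_n ,
\]
where the sequence $\delta_n\to0$ depends only on $H$, $T$, $I$ and $\omega$.
\end{Lemma}

\subsubsection*{Step 3: The constant}

The bracket in $R_n$ is a Riemann sum, so it remains to integrate the kernel in front of it.

\begin{Lemma}\label{const}
The integral $3\iint_{y<x<1}k(x)^2K(x-y)k(y)\dd y\dd x$ converges absolutely and equals $c_H$.
\end{Lemma}

\subsection{Overview of the proofs of Theorems~\ref{equiv} and \ref{test}}

Let $H\neq\frac12$. Put $m=1$ if $H<\frac12$ and $m=2$ if $H>\frac12$, so that $m>\max(\alpha,2H)$. Let $D_hw_t=w_{t+h}-w_t$, and write $(K*\beta)_t=\int_0^tK(t-s)\beta_s\dd s$.

Let $\sigma$ be as in Assumption~\ref{B}, with Lipschitz constant $\lambda$. Let $X$ be the solution without drift on $[0,\infty)$, and let $\widehat X=F^{-1}(Z)$. All processes are held at their initial values for $t\le0$. We compare $X$ and $\widehat X$ through
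\[
Q_t=F(X_t)-Z_t,\qquad\widehat Q_t=\widehat X_t-x_0-\int_0^tK(t-s)\sigma(\widehat X_s)\dd B_s .
\]

\begin{Lemma}\label{lin}
For all $t\in\R$ and $h>0$, we have $\|D_h^mQ_t\|_2+\|D_h^m\widehat Q_t\|_2\lesssim\lambda h^{2H}$.
\end{Lemma}

For $H>\frac12$, this is enough regularity to regard the remainders as drifts. For $H<\frac12$ it is not, but we can still reproduce $Q$ on the grid by an adapted drift, at a cost that can be quantified.

\begin{Lemma}\label{drift}
\begin{enumerate}
\item[(1)] If $H>\frac12$, there are predictable $\beta$ and $\widehat\beta$ with paths in $L^2(0,T)$ such that $Q=K*\beta$ and $\widehat Q=K*\widehat\beta$ on $[0,T]$.
\item[(2)] If $H<\frac12$, there is for each $n$ a predictable $\beta$ such that $Q_{t_i}=(K*\beta)_{t_i}$ for $0\le i\le n$ and $\E\int_0^T\beta_s^2\dd s\lesssim\lambda^2n^{1-2H}$.
\end{enumerate}
\end{Lemma}

Girsanov's theorem then reduces both theorems to the following Gaussian fact. Closely related statements are known \cite{Pic}; we include a short proof.

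\begin{Lemma}\label{gauss}
For every $H\in(0,1)$, the laws of $Z|_I$ and $Z^\rev$ are equivalent.
\end{Lemma}

\appendix

\section{Auxiliary results}

The two lemmas of this section are standard. We prove them in the form that we need.

\begin{Lemma}\label{sob}
Let $H\in(0,1)$, and let $m>\alpha$ be an integer. Let $w$ be a continuous function on $\R$ with compact support in $[0,\infty)$ and
\[
[w]^2=\int_0^\infty\int_\R|D_h^mw_t|^2\dd t\,\frac{\mathrm dh}{h^{1+2\alpha}}<\infty .
\]
Then $w=K*\beta$ on $[0,\infty)$ for some $\beta$ with $\|\beta\|_{L^2(0,\infty)}\lesssim[w]$. If $w$ is an adapted process, $\beta$ can be chosen predictable.
\end{Lemma}

\begin{proof}
By Plancherel's theorem, $[w]^2$ is a constant multiple of $\int|\xi|^{2\alpha}|\widehat w(\xi)|^2\dd\xi$. If $w$ is smooth, put
\[
\beta_t=\frac1{\Gamma(2-\alpha)}\int_0^t(t-s)^{1-\alpha}w''_s\dd s .
\]
The semigroup property of fractional integrals gives $K*\beta=w$. The Fourier transform of $\beta$ has modulus $|\xi|^\alpha|\widehat w(\xi)|$, so $\|\beta\|_{L^2}$ is a constant multiple of $[w]$.

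In general, convolve $w$ with mollifiers supported in $(0,1/l)$. The resulting functions $w^l$ satisfy $w^l\to w$ uniformly and $[w^l-w]\to0$. So the corresponding $\beta^l$ converge in $L^2$ to some $\beta$. Since $K\in L^2_{\rm loc}$, we get $K*\beta=w$. If $w$ is adapted, each $\beta^l$ is continuous and adapted, so the limit has a predictable version.
\end{proof}

For a Lipschitz function $\sigma$, equation \eqref{SVE} with $g\equiv x_0$ and $b=0$ has a unique continuous strong solution \cite[Theorem~3.3]{ALP}. Denote its law on $C[0,T]$ by $\Pi$.

\begin{Lemma}\label{gir}
Let $\sigma$ be as in Assumption~\ref{B}, and let $\beta$ be predictable with paths in $L^2(0,T)$. Suppose that $Y$ is continuous and adapted, with
\[
Y_t=x_0+\int_0^tK(t-s)\sigma(Y_s)(\mathrm dB_s+\beta_s\dd s).
\]
Then the law of $Y$ is absolutely continuous with respect to $\Pi$, and equivalent to $\Pi$ if $\beta$ is bounded. Its total variation distance from $\Pi$ is at most $\frac12(\E\int_0^T\beta_s^2\dd s)^{1/2}$.
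\end{Lemma}

\begin{proof}
Let $\tau_l=\inf\{t:\int_0^t\beta_s^2\dd s\ge l\}\wedge T$. By Girsanov's theorem, $B^l=B+\int_0^{\cdot\wedge\tau_l}\beta_s\dd s$ is a Brownian motion under a measure $\PP_l\sim\PP$. The relative entropy of $\PP$ with respect to $\PP_l$ is $\frac12\E\int_0^{\tau_l}\beta_s^2\dd s$.

The solution $Y^l$ driven by $B^l$ has law $\Pi$ under $\PP_l$. By Gronwall's lemma for the integrable kernel $K^2$, it agrees with $Y$ on $[0,\tau_l]$. We have $\PP(\tau_l<T)\to0$, and $\tau_l=T$ for large $l$ if $\beta$ is bounded. This gives the first two claims. The third follows from Pinsker's inequality.
\end{proof}

\section{Kernel estimates}

In this section $H<\frac12$. The function $k$ vanishes on $[1,\infty)$, is square integrable, and satisfies $|k(y)|\lesssim|y|^{H-3/2}$ for $y\le-1$. Moreover, $\int k^2=\gamma_H$, which is the variance constant of the moving average representation of fractional Brownian motion \cite{MvN,Pic}. The decay of $k$ gives
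\begin{equation}\label{k1}
\sum_{l=0}^\infty\kappa_l<\infty\quad\text{for}\quad\kappa_l=\|k\|_{L^2(-l,1-l)},\qquad\int_{-\infty}^{1-i}k(x)^2\dd x\lesssim i^{2H-2}\quad(i\ge1).
\end{equation}
For $x<1$, define the shells $J_0(x)=(x-1,x]$ and $J_j(x)=(x-2^j,x-2^{j-1}]$ for $j\ge1$. If $j\ge2$, then $J_j(x)\subseteq(-\infty,-2^{j-2}]$. Hence, uniformly in $x<1$ and $j\ge0$,
\begin{equation}\label{k2}
\|k\|_{L^2(J_j(x))}\lesssim2^{-j(1-H)},\qquad\int_{J_j(x)}K(x-y)|k(y)|\dd y\lesssim2^{-j(1-2H)} .
\end{equation}
The second bound follows from the first and $\|K\|_{L^2(0,2^j)}\lesssim2^{jH}$.

\begin{proof}[Proof of Lemma~\ref{const}]
Absolute convergence follows from \eqref{k2}. Write $K_x(y)=K(x-y)$, so that $k=K_1-K_0$. We have the pointwise identity
\[
2kK_x=(K_0-K_x)^2-(K_1-K_x)^2+(K_1^2-K_0^2).
\]
By scaling, $\int(K_x-K_{x'})^2=\gamma_H|x-x'|^{2H}$. Also, $\int(K_1^2-K_0^2)=\lim_{r\to\infty}\int_r^{r+1}K^2=0$. Therefore
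\[
\int K(x-y)k(y)\dd y=\frac{\gamma_H}2\big(|x|^{2H}-|1-x|^{2H}\big).
\]
So the integral in the lemma equals $\frac32\gamma_H\Gamma(\alpha)^{-2}G$, where
\[
G=\Gamma(\alpha)^2\int_{-\infty}^1k(x)^2\big(|x|^{2H}-|1-x|^{2H}\big)\dd x .
\]
Both $G$ and $c_H$ are continuous in $H$, so we may assume $H\ne\frac14$.

Let $\Be$ be the beta function. The interval $(0,1)$ contributes $\frac12\Be(2H,2H)-\frac1{4H}$ to $G$. On $(-\infty,0)$, the substitution $x=-y/(1-y)$ shows that the contribution is $-G_0(-4H)$, where
\[
G_0(z)=\int_0^1(1-y)^{z-1}(y^{H-1/2}-1)^2(1-y^{2H})\dd y .
\]
The function $G_0$ is analytic for $\operatorname{Re}z>-3$. For $\operatorname{Re}z>0$, multiplying out gives
\[
G_0(z)=\Be(2H,z+1)-2\Be(H+\tfrac12,z)+2\Be(3H+\tfrac12,z)+\frac1z-\Be(4H,z).
\]
By analytic continuation this also holds at $z=-4H$, where the last term vanishes. Thus
\[
G=\Big[\tfrac12\Be(2H,2H)-\Be(2H,1-4H)\Big]+2\Big[\Be(H+\tfrac12,-4H)-\Be(3H+\tfrac12,-4H)\Big].
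\]
Euler's reflection formula yields
\begin{align*}
\Be(2H,1-4H)&=\frac{\Be(2H,2H)}{2\cos(2\pi H)},\\
\Be(H+\tfrac12,-4H)-\Be(3H+\tfrac12,-4H)&=\frac{\sin(\pi H)\,\Gamma(H+\frac12)\Gamma(3H+\frac12)}{\cos(2\pi H)\,\Gamma(1+4H)} .
\end{align*}
Consequently,
\[
G=\frac{\sin(\pi H)}{\cos(2\pi H)\Gamma(1+4H)}\Big[2\Gamma(H+\tfrac12)\Gamma(3H+\tfrac12)-4H\sin(\pi H)\Gamma(2H)^2\Big].
\]
By the reflection formula again, the last bracket equals
\[
\frac{\Gamma(\alpha)\Gamma(1+2H)}{\Gamma(\frac12-H)}\Big[2\Be(3H+\tfrac12,\tfrac12-H)-\Be(\tfrac12-H,\tfrac12-H)\Big].
\]
The bracket here is $\int_0^1(x^{4H}+(1-x)^{4H}-1)(x(1-x))^{-H-1/2}\dd x$. Inserting the value of $\gamma_H$ and using $\Gamma(\alpha)\Gamma(\frac12-H)=\pi/\cos(\pi H)$, we obtain \eqref{cH}.
\end{proof}

\section{Details for the proof of Theorem~\ref{LLN}}

\begin{proof}[Proof of Lemma~\ref{ito}]
By the Burkholder--Davis--Gundy (BDG) inequality, $\|A^i_s\|_p\lesssim\Delta^H$ for each fixed $p$, uniformly in $i$ and $s$. Write $\theta\cdot(X_{t_i}-X_{t_{i-1}})=A_i+e_i$, where $A_i=A^i_{t_i}$ and $e_i$ collects the increments of $g$ and of the drift term.

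Consider the cells $(t_{l-1},t_l]$ for $l\in\mathbb Z$. For $l\le i$, the $L^2$-norm of $k_i$ on the $l$th cell is $\Delta^H\kappa_{i-l}$. Let $\bar b_l$ be the $L^2$-norm of $b\mathbf 1_{[0,T]}$ on that cell. Then
\[
|e_i|\le L\Delta+\Delta^H\sum_{l\le i}\kappa_{i-l}\bar b_l .
\]
Young's inequality and \eqref{k1} give $\sum_ie_i^2\lesssim\Delta^{2H}$. Hence, for $p=2,3$,
\begin{equation}\label{c1}
\E\sum_i|(A_i+e_i)^p-A_i^p|\lesssim\Delta^H\Big(\sum_i\E|A_i|^{2p-2}\Big)^{1/2}+\Delta^{pH}\lesssim\Delta^{pH-1/2}.
\end{equation}

By It\^o's formula,
\[
A_i^p=p\int_0^{t_i}(A^i_s)^{p-1}k_i(s)\,\theta\cdot\mathrm dM_s+\binom p2\int_0^{t_i}(A^i_s)^{p-2}k_i(s)^2\,\theta^\top v_s\theta\dd s .
\]
By \eqref{k1}, the function $\sum_i|k_i|$ has $L^2$-norm $\lesssim\Delta^H$ on each cell, and $O(1/\Delta)$ cells meet $[0,T]$. It\^o's isometry and Minkowski's inequality therefore give
\begin{equation}\label{c2}
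\Big\|\sum_i\int_0^{t_i}(A^i_s)^{p-1}k_i(s)\,\theta\cdot\mathrm dM_s\Big\|_2^2\lesssim\Delta^{2(p-1)H}\int_0^T\Big(\sum_i|k_i(s)|\Big)^2\dd s\lesssim\Delta^{2pH-1}.
\end{equation}
Multiplying the errors in \eqref{c1} and \eqref{c2} by $\Delta^{1-2H}$ for $p=2$ and by $\Delta^{1-4H}$ for $p=3$, we get \eqref{ito2} and \eqref{ito3}.

Finally, if $\psi=0$ on $I$, then \eqref{k1} shows that
\[
\E|S_n(\psi)|\lesssim\Delta^{1-3H}\sum_i\int_0^{T_0}k_i(s)^2\dd s\lesssim\Delta^{1-H}\sum_{i\ge1}i^{2H-2}\lesssim\Delta^{1-H}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{main}]
For $x<1$, put $s_i=t_{i-1}+\Delta x$. Sums over $i$ are restricted to those $1\le i\le n$ with $s_i>0$; the other indices contribute nothing to $S_n$ or $R_n$. A change of variables gives
\begin{equation}\label{Sx}
S_n(f(X))=3\int_{-\infty}^1k(x)^2\,\Delta^{1-2H}\sum_iA^i_{s_i}f(X_{s_i})\dd x .
\end{equation}
Since $k\in L^2$, it is enough to estimate the inner sum uniformly in $x$. Fix $x<1$.

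\emph{Decomposition.} For $j\ge0$, let $J_{ij}=(t_{i-1}+\Delta J_j(x))\cap(0,\infty)$ and
\[
U_{ij}=\int_{J_{ij}}k_i(u)\,\theta\cdot\mathrm dM_u,\qquad\text{so that}\qquad A^i_{s_i}=\sum_{j\ge0}U_{ij}.
\]
Only those $j$ with $\ell=2^j\Delta\le2T$ contribute. Fix such a $j$, and drop it from the notation.

Let $r_i=(s_i-\ell)\vee0$, and write $X_{s_i}=Y_i+N_i+C_i$, where
\[
N_i=\int_{r_i}^{s_i}K(s_i-u)\dd M_u,\qquad C_i=\int_{r_i}^{s_i}K(s_i-u)b_u\dd u .
\]
By \eqref{Vol}, $Y_i$ is $\F_{r_i}$-measurable. The BDG inequality and \eqref{k2} give
\begin{equation}\label{sizes}
\|U_i\|_4\lesssim\Delta^H2^{-j(1-H)},\qquad\|N_i\|_4\lesssim\ell^H .
\end{equation}
Moreover, $|C_i|^2\lesssim\ell^{2H}\int_{r_i}^{s_i}|b_u|^2\dd u$, and each time point lies in at most $2^j+1$ of the intervals $[r_i,s_i]$. Thus
\begin{equation}\label{Csize}
|C_i|\lesssim\ell^H,\qquad\sum_i|C_i|^2\lesssim2^j\ell^{2H}.
\end{equation}
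The covariation of $N_i$ and $U_i$ is
\[
G_i=\int_{J_{ij}}K(s_i-u)k_i(u)v_u\theta\dd u=\Delta^{2H}\int_{J_j(x)}K(x-y)k(y)\,v_{t_{i-1}+\Delta y}\,\theta\dd y .
\]
By \eqref{k2}, it satisfies $|G_i|\lesssim\Delta^{2H}2^{-j(1-2H)}$. We now write
\[
U_if(X_{s_i})=\nabla f(X_{s_i})\cdot G_i+\xi_i^1+\xi_i^2+\xi_i^3+\xi_i^4,
\]
where
\begin{align*}
\xi_i^1&=f(Y_i)U_i, &\xi_i^3&=\big(f(X_{s_i})-f(Y_i)-\nabla f(Y_i)\cdot N_i\big)U_i,\\
\xi_i^2&=\nabla f(Y_i)\cdot(N_iU_i-G_i), &\xi_i^4&=\big(\nabla f(Y_i)-\nabla f(X_{s_i})\big)\cdot G_i .
\end{align*}
If we sum the first term over $j$ and insert it into \eqref{Sx}, we obtain exactly $R_n$. It remains to bound the other four.

\emph{The centered terms.} Both $\xi_i^1$ and $\xi_i^2$ are $\F_{s_i}$-measurable and have conditional mean zero given $\F_{r_i}$. Since $r_{i'}\ge s_i$ for $i'\ge i+2^j$, terms whose indices differ by at least $2^j$ are orthogonal. For $p=1,2$, this gives $\|\sum_i\xi_i^p\|_2\lesssim(2^jn)^{1/2}\max_i\|\xi_i^p\|_2$. By \eqref{sizes},
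\begin{align}
\Delta^{1-2H}\Big\|\sum_i\xi_i^1\Big\|_2&\lesssim\Delta^{1/2-H}\,2^{-j(1/2-H)},\label{x1}\\
\Delta^{1-2H}\Big\|\sum_i\xi_i^2\Big\|_2&\lesssim\epsilon\,\ell^{1/2}\,2^{-j(1-2H)}.\label{x2}
\end{align}

\emph{The Taylor remainders.} By \eqref{fcond},
\[
|\xi_i^3|\le\epsilon\big(|C_i|+|N_i|\,\omega(|N_i|)\big)|U_i|,\qquad|\xi_i^4|\le\epsilon\,\omega(|N_i|+|C_i|)\,|G_i| .
\]
As $\omega$ is concave and bounded by $2$, Jensen's inequality gives $\|\omega(|N_i|+|C_i|)\|_2\lesssim\omega(\ell^H)^{1/2}$. We treat $\sum_i|C_i||U_i|$ with the Cauchy--Schwarz inequality and \eqref{Csize}, and the other terms with H\"older's inequality. The result is
\begin{equation}\label{x3}
\Delta^{1-2H}\,\E\sum_i\big(|\xi_i^3|+|\xi_i^4|\big)\lesssim\epsilon\big(\ell^{1/2}+\omega(\ell^H)^{1/2}\big)2^{-j(1-2H)} .
\end{equation}

\emph{Summation over the shells.} Because $H<\frac12$, the bounds \eqref{x1} add up to $O(\Delta^{1/2-H})$. The bounds \eqref{x2} and \eqref{x3} add up to $O(\epsilon\delta_n)$, where
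\[
\delta_n=\sum_{j\ge0:\,2^j\Delta\le2T}2^{-j(1-2H)}\Big((2^j\Delta)^{1/2}+\omega\big((2^j\Delta)^H\big)^{1/2}\Big).
\]
This tends to $0$ by dominated convergence. All bounds are uniform in $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LLN}]
By homogeneity, we may take $|\theta|=1$. Let $\Omega_L$ be the event on which \eqref{bdd} holds and $\sup_t|X_t|\le L$. Then $\PP(\Omega_L)\to1$ as $L\to\infty$.

Replace $\sigma_t$ by $\sigma_t\mathbf 1_{\{|v_t|\le L\}}$ and $b_t$ by $b_t\mathbf 1_{\{\int_0^t|b_s|^2\mathrm ds\le L\}}$. Replace $g$ by $0$ on the $\F_0$-event where it is not $L$-Lipschitz on $I$. The process that \eqref{Vol} defines with these coefficients has a continuous version by Kolmogorov's criterion, and it agrees with $X$ on $\Omega_L$. So it suffices to prove convergence on $\Omega_L$, assuming \eqref{bdd}.

(1) Let $w_n(s)=\Delta^{1-2H}\sum_ik_i(s)^2$. If $\psi$ is continuous on $[0,T]$ and zero elsewhere, then
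\[
\int w_n(s)\psi_s\dd s=\int_{-\infty}^1k(x)^2\,\Delta\sum_i\psi_{t_{i-1}+\Delta x}\dd x\longrightarrow\gamma_H\int_I\psi_s\dd s .
\]
The functions $w_n$ are uniformly integrable on $[0,T]$. Indeed, $w_n(s)$ is at most the value at $x=(s-T_0)/\Delta$ of the periodic, locally integrable function $\sum_{l\in\mathbb Z}k(x+l)^2$. By Lusin's theorem, the convergence extends to bounded measurable $\psi$. Apply this pathwise to $\psi=\theta^\top v\theta$ and use \eqref{ito2}.

(2) Choose a compactly supported $f\in C^1(\R^d)$ that equals $\theta^\top a\theta$ on a neighborhood of $\{|x|\le L\}$. It satisfies \eqref{fcond} for suitable $\epsilon$ and $\omega$, possibly with a larger constant in place of $L$.

We argue on the intersection of $\Omega_L$ with the event in the statement. There, $\theta^\top v\theta=f(X)$ almost everywhere on $I$, and so
\[
S_n(\theta^\top v\theta)-S_n(f(X))=S_n\big((\theta^\top v\theta-f(X))\mathbf 1_{[0,T_0)}\big).
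\]
Lemmas~\ref{ito} and \ref{main} show that $V_3^n(\theta\cdot X,I)-R_n\to0$ in probability on this event.

Changing $v$ on a null set of times does not affect $R_n$, so we may suppose that $v=a(X)$ on all of $I$. For fixed $x$ and $y$, all but a bounded number of the time points in the bracket of $R_n$ lie in $I$. The bracket is bounded and converges to $\int_I\nabla f(X_t)\cdot a(X_t)\theta\dd t=\int_Iq_\theta(X_t)\dd t$. Lemma~\ref{const} and dominated convergence complete the proof.
\end{proof}

\section{Proofs for Sections~\ref{reversal} and \ref{testing}}

\begin{proof}[Proof of Theorem~\ref{sing}]
Let $J$ range over the closed subintervals of $I$ with endpoints in $T_0+|I|\mathbb Q$, and let $\theta$ range over $\mathbb Q^d$. Write $J^\rev$ for the mirror image of $J$ in $I$. For every real-valued path $w$,
\begin{equation}\label{parity}
V_2^n(w^\rev,J)=V_2^n(w,J^\rev),\qquad V_3^n(w^\rev,J)=-V_3^n(w,J^\rev).
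\end{equation}
Choose a subsequence along which the limits in Theorem~\ref{LLN} hold almost surely, for all $J$ and $\theta$ and for both $X$ and $Y$. With limits taken along this subsequence, define the Borel sets
\begin{align*}
\mathcal A_2&=\Big\{w:V_2^n(\theta\cdot w,J)\to\gamma_H\int_J\theta^\top a(w_t)\theta\dd t\text{ for all }J,\theta\Big\},\\
\mathcal A_3&=\Big\{w:V_3^n(\theta\cdot w,J)\to c_H\int_Jq_\theta(w_t)\dd t\text{ for all }J,\theta\Big\}.
\end{align*}
Let $\mathcal A=\mathcal A_2^c\cup\mathcal A_3$.

If $Y|_I\in\mathcal A_2$, then by Theorem~\ref{LLN}(1), the matrix $v$ that belongs to $Y$ equals $a(Y)$ almost everywhere on $I$. Theorem~\ref{LLN}(2) then gives $Y|_I\in\mathcal A_3$. Hence $Y|_I\in\mathcal A$ almost surely.

On the other hand, \eqref{parity} shows that almost surely, $X^\rev\in\mathcal A_2$ and
\[
V_3^n(\theta\cdot X^\rev,J)\to-c_H\int_Jq_\theta(X_t^\rev)\dd t\qquad\text{for all }J,\theta .
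\]
So if $X^\rev\in\mathcal A$, then all these integrals vanish, because $c_H\neq0$. By continuity, $q_\theta(X_t)=0$ for all $t\in I$ and $\theta\in\R^d$, and $E$ does not occur.

Now let $d=1$. If $aa'$ vanishes on the interval $X(I)$, then $a^2$ is constant there, and so is $a\ge0$. Conversely, suppose that $a(X)$ is constant on $I$. If $X(I)$ is a nondegenerate interval, then $a'=0$ on it. If $X(I)$ is a point, then $a(X)=0$ on $I$ by Theorem~\ref{LLN}(1). In both cases $aa'(X)=0$ on $I$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{heston}]
Here $a(x)=\nu^2x$ and $q_1(x)=\nu^4x$. The claims about $X$ follow from Theorems~\ref{LLN} and \ref{sing} once we know that almost surely, $X$ does not vanish identically on $I$.

Let $N_t=\int_0^t\kappa(\vartheta-X_s)\dd s+\nu\int_0^t\sqrt{X_s}\dd B_s$. On the event that $X=0$ on $I$, we have for $t\in(T_0,T_1]$
\[
0=x_0+\int_0^{T_0}K(t-s)\dd N_s+\frac{\kappa\vartheta\,(t-T_0)^\alpha}{\Gamma(\alpha+1)} .
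\]
Integration by parts shows that the middle term is real analytic in $t\in(T_0,\infty)$ and tends to $0$ as $t\to\infty$. So the right-hand side is analytic and tends to infinity. It cannot vanish on an interval.

For each $J$ as in the previous proof, the sums of squared increments of $\log S$ over the uniform grids of $J$ converge in probability to $\int_JX_t\dd t$. Passing to a subsequence, we obtain a Borel map that almost surely sends $S|_I$ to $X|_I$ and $S^\rev$ to $X^\rev$. The singularity therefore carries over to $S$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lin}]
By the BDG inequality, the increments of $X$, $Z$ and $\widehat X$ over any interval of length $h$ have $L^4$-norm $\lesssim h^H$. Let $U$ be $\sigma(X)$ or $\sigma(\widehat X)$, so that $\|U_t-U_s\|_4\lesssim\lambda|t-s|^H$. Put $Z^U_t=\int_0^tK(t-s)U_s\dd B_s$. We claim that
\begin{equation}\label{freeze}
\|D_h^mZ_t^U-U_tD_h^mZ_t\|_2\lesssim\lambda h^{2H}.
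\end{equation}

Let $\phi(s)=(D_h^mK)(t-s)$ and $r_j=t-2^jh$. Split the support of $\phi$ into $I_0=(r_0,t+mh]$ and $I_j=(r_j,r_{j-1}]$ for $j\ge1$. Since $|\phi(s)|\lesssim h^m(t-s)^{H-1/2-m}$ for $s\le t-h$, we have $\|\phi\|_{L^2(I_j)}\lesssim h^H2^{j(H-m)}$. With $I_j^+=I_j\cap(0,\infty)$, the $j$th interval contributes
\[
\int_{I_j^+}\phi(s)(U_s-U_{r_j})\dd B_s+(U_{r_j}-U_t)\int_{I_j^+}\phi(s)\dd B_s
\]
to the difference in \eqref{freeze}. Each term has $L^2$-norm $\lesssim\lambda h^{2H}2^{j(2H-m)}$. As $2H<m$, summing over $j$ proves \eqref{freeze}.

The derivatives $F'=1/\sigma$ and $(F^{-1})'=\sigma\circ F^{-1}$ have Lipschitz constants $\lesssim\lambda$. By Taylor's formula,
\[
\Big\|D_h^mF(X)_t-\frac{D_h^mX_t}{\sigma(X_t)}\Big\|_2+\big\|D_h^m\widehat X_t-\sigma(\widehat X_t)D_h^mZ_t\big\|_2\lesssim\lambda h^{2H}.
\]
Together with \eqref{freeze} and $X=x_0+Z^{\sigma(X)}$, this proves the lemma.
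\end{proof}

\begin{proof}[Proof of Lemma~\ref{drift}]
Fix a smooth function $\chi$ that equals $1$ on $[0,T]$ and is supported in $[-1,T+1]$.

(1) The increments of $Q$ over intervals of length $h$ have $L^2$-norm $\lesssim h^H$. We have
\[
D_h^2(\chi Q)_t=\chi_{t+2h}D_h^2Q_t+2D_h\chi_{t+h}D_hQ_t+Q_tD_h^2\chi_t .
\]
By Lemma~\ref{lin}, this has $L^2$-norm at most $C_\lambda h^{2H}$ for $h\le1$. Since $2H>\alpha$, we get $\E[\chi Q]^2<\infty$, and Lemma~\ref{sob} applies. The argument for $\widehat Q$ is the same.

(2) Let $\ell(t)$ be the distance from $t$ to the grid $T_0+\Delta\mathbb Z$, and define
\[
\widetilde Q_t=\int_0^1Q_{t-y\ell(t)}\dd y .
\]
This process is continuous and adapted, vanishes for $t\le0$, and equals $Q$ on the grid. As $\ell$ is $1$-Lipschitz, Lemma~\ref{lin} gives $\|D_h\widetilde Q_t\|_2\lesssim\lambda h^{2H}$.

Off the grid, $\widetilde Q_t=\ell(t)^{-1}\int_{t-\ell(t)}^tQ_u\dd u$ is locally Lipschitz. Its derivative is
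\[
\frac{(Q_t-Q_{t-\ell(t)})+\ell'(t)(Q_{t-\ell(t)}-\widetilde Q_t)}{\ell(t)},
\]
which has $L^2$-norm $\lesssim\lambda\ell(t)^{2H-1}$. Hence $\|D_h\widetilde Q_t\|_2\lesssim\lambda h\,\ell(t)^{2H-1}$ for $h\le\ell(t)/2$. Since $2H<\alpha<1$, the two bounds give
\[
\int_0^\infty\|D_h\widetilde Q_t\|_2^2\,\frac{\mathrm dh}{h^{1+2\alpha}}\lesssim\lambda^2\ell(t)^{4H-2\alpha}=\lambda^2\ell(t)^{2H-1}.
\]
The integral of $\ell^{2H-1}$ over a fixed bounded interval is $\lesssim\Delta^{2H-1}$.

We also have $\|\widetilde Q_t\|_2\lesssim\lambda$ for $t\le T+2$. So the term containing $D_h\chi$ and the range $h>1$ add only $O(\lambda^2)$ to $\E[\chi\widetilde Q]^2$. Altogether, $\E[\chi\widetilde Q]^2\lesssim\lambda^2\Delta^{2H-1}$. Now apply Lemma~\ref{sob}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{gauss}]
Extend $B$ to a two-sided Brownian motion, and let
\[
N_t=\int_{-\infty}^0\big(K(t-s)-K(-s)\big)\dd B_s .
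\]
Then $N$ is smooth on $(0,\infty)$ and independent of $Z$, and $W=Z+N$ is a fractional Brownian motion \cite{MvN}. Let $\zeta$ be an independent standard normal variable.

By Lemma~\ref{sob}, every smooth function on $I$ is the restriction of a Cameron--Martin function of $Z$. Conditioning on $N$ and $\zeta$, we see that $Z|_I$ and $(W+\zeta)|_I$ have equivalent laws. Given $W$, the variable $W_{T_0}+\zeta$ has a positive density. So both laws are equivalent to the $\sigma$-finite measure
\[
\Lambda=\int_\R\operatorname{Law}\big((y+W_t-W_{T_0})_{t\in I}\big)\dd y .
\]
The processes $W^\rev-W_{T_1}$ and $W-W_{T_0}$ have the same law on $I$, and Lebesgue measure is translation invariant. Hence $\Lambda$ is invariant under reversal, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equiv}]
By Lemma~\ref{gir}, we may assume that $b=0$, so that $X$ has law $\Pi$. If $\sigma$ is constant, then $X=F^{-1}(Z)$. If $H=\frac12$, It\^o's formula for functions with a Lipschitz derivative shows that $F(X)$ is $Z=B$ plus a bounded drift. Lemma~\ref{gir}, with noise coefficient $1$, then gives the equivalence.

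Let $H>\frac12$. By Lemma~\ref{drift}(1), $F(X)=Z+K*\beta$. Lemma~\ref{gir}, with noise coefficient $1$, shows that the law of $F(X)$ is absolutely continuous with respect to that of $Z$. In the other direction, the same part of Lemma~\ref{drift} gives
\[
\widehat X_t=x_0+\int_0^tK(t-s)\sigma(\widehat X_s)\Big(\mathrm dB_s+\frac{\widehat\beta_s}{\sigma(\widehat X_s)}\dd s\Big).
\]
So the law of $\widehat X=F^{-1}(Z)$ is absolutely continuous with respect to $\Pi$.

This proves the first claim. Applying $F^{-1}$ commutes with reversal, so the second claim follows from Lemma~\ref{gauss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{test}]
(1) Let $a=\sigma^2$ and $f(x)=a(\epsilon_nx)$, so that $v=f(X^n)$. Condition \eqref{bdd} holds uniformly in $n$. Condition \eqref{fcond} holds with $\epsilon=\epsilon_n\sup|a'|$ and with $\omega$ independent of $n$. By Lemmas~\ref{ito} and \ref{main},
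\[
\E\Big|\frac{V_3^n(X^n,I)-R_n}{\epsilon_n}\Big|\lesssim\frac{\Delta^{1/2-H}}{\epsilon_n}+\delta_n\to0 .
\]
The variables $X_s^n$ are bounded in $L^2$, uniformly in $n$ and $s\in[0,T]$. Therefore $a'(\epsilon_nX_s^n)\,a(\epsilon_nX_u^n)\to a'(0)a(0)$ in $L^1$, uniformly in $s,u\in[0,T]$. Lemma~\ref{const} now yields
\[
R_n/\epsilon_n\to c_H|I|\,a(0)a'(0)>0\qquad\text{in }L^1 .
\]
This proves the first claim. The second follows because $V_3^n$ changes sign under reversal.

(2) Let $F_n$ be the Lamperti transform of $\sigma(\epsilon_n\,\cdot)$. This coefficient has the same bounds as $\sigma$ and Lipschitz constant $\lambda\lesssim\epsilon_n$. By Lemma~\ref{drift}(2), $F_n(X^n)$ agrees on the grid with $Z+K*\beta$, where $\E\int_0^T\beta_s^2\dd s\lesssim\epsilon_n^2n^{1-2H}$.

By Lemma~\ref{gir}, the laws of $(F_n(X^n_{t_i}))_{i\le n}$ and $(Z_{t_i})_{i\le n}$ are at total variation distance $\lesssim\epsilon_nn^{1/2-H}$. The same holds for the reversed vectors. Since $F_n$ is a bijection, applying it to each coordinate does not change $\TV(P_n,P_n^\rev)$. The triangle inequality gives
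\[
\TV(P_n,P_n^\rev)\le\TV\big(\operatorname{Law}(Z|_I),\operatorname{Law}(Z^\rev)\big)+C\epsilon_nn^{1/2-H}.
\]
The first term on the right is strictly less than $1$ by Lemma~\ref{gauss}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALP} E. Abi Jaber, M. Larsson and S. Pulido. Affine Volterra processes. \emph{Ann. Appl. Probab.} 29 (2019), 3155--3200.

\bibitem{And} B. D. O. Anderson. Reverse-time diffusion equation models. \emph{Stochastic Process. Appl.} 12 (1982), 313--326.

\bibitem{BCP} O. E. Barndorff-Nielsen, J. M. Corcuera and M. Podolskij. Multipower variation for Brownian semistationary processes. \emph{Bernoulli} 17 (2011), 1159--1194.

\bibitem{BDB} P. Blanc, J. Donier and J.-P. Bouchaud. Quadratic Hawkes processes for financial prices. \emph{Quant. Finance} 17 (2017), 171--188.

\bibitem{CN} P. Cheridito and D. Nualart. Stochastic integral of divergence type with respect to fractional Brownian motion with Hurst parameter $H\in(0,1/2)$. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 41 (2005), 1049--1081.

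\bibitem{Cho} C. Chong. High-frequency analysis of parabolic stochastic PDEs. \emph{Ann. Statist.} 48 (2020), 1143--1167.

\bibitem{CHLRS} C. Chong, M. Hoffmann, Y. Liu, M. Rosenbaum and G. Szymanski. Statistical inference for rough volatility: Central limit theorems. \emph{Ann. Appl. Probab.} 34 (2024), 2600--2649.

\bibitem{CKM} P. \v Coupek, P. K\v r\'i\v z and B. Maslowski. Parameter estimation and singularity of laws on the path space for SDEs driven by Rosenblatt processes. arXiv:2403.12610.

\bibitem{DS} S. Darses and B. Saussereau. Time reversal for drifted fractional Brownian motion with Hurst index $H>1/2$. \emph{Electron. J. Probab.} 12 (2007), 1181--1211.

\bibitem{Dec} L. Decreusefond. Time reversal of Volterra processes driven stochastic differential equations. \emph{Int. J. Stoch. Anal.} (2013).

\bibitem{EGRR} O. El Euch, J. Gatheral, R. Radoi\v ci\'c and M. Rosenbaum. The Zumbach effect under rough Heston. \emph{Quant. Finance} 20 (2020), 235--241.

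\bibitem{ER} O. El Euch and M. Rosenbaum. The characteristic function of rough Heston models. \emph{Math. Finance} 29 (2019), 3--38.

\bibitem{Fol} H. F\"ollmer. Time reversal on Wiener space. In \emph{Stochastic Processes---Mathematics and Physics}, Lecture Notes in Math. 1158, Springer (1986), 119--129.

\bibitem{FGW} M. Friesen, S. Gerhold and K. Wiedermann. Failure of the Markov property for stochastic Volterra equations. arXiv:2512.08926.

\bibitem{GNRV} M. Gradinaru, I. Nourdin, F. Russo and P. Vallois. $m$-order integrals and generalized It\^o's formula; the case of a fractional Brownian motion with any Hurst index. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 41 (2005), 781--806.

\bibitem{HP} U. G. Haussmann and E. Pardoux. Time reversal of diffusions. \emph{Ann. Probab.} 14 (1986), 1188--1205.

\bibitem{MvN} B. B. Mandelbrot and J. W. Van Ness. Fractional Brownian motions, fractional noises and applications. \emph{SIAM Rev.} 10 (1968), 422--437.

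\bibitem{Nou} I. Nourdin. Asymptotic behavior of weighted quadratic and cubic variations of fractional Brownian motion. \emph{Ann. Probab.} 36 (2008), 2159--2175.

\bibitem{Pic} J. Picard. Representation formulae for the fractional Brownian motion. In \emph{S\'eminaire de Probabilit\'es XLIII}, Springer (2011), 3--70.

\bibitem{Pom} Y. Pomeau. Sym\'etrie des fluctuations dans le renversement du temps. \emph{J. Physique} 43 (1982), 859--867.

\bibitem{Gen} \emph{Time reversal of Volterra generative diffusion models.} Preprint (2026), arXiv:2612.12799.

\bibitem{Zum} G. Zumbach. Time reversal invariance in finance. \emph{Quant. Finance} 9 (2009), 505--515.

\end{thebibliography}

\end{document}
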